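\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\oo}{\mathscr O}
\newcommand{\VV}{\mathbb V}
\newcommand{\vv}{\mathcal V}
\newcommand{\ee}{\mathcal E}
\newcommand{\kk}{\mathcal K}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Injectivity for Hodge Modules by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L. Wu's surjectivity theorem for the canonical
extension of a polarizable variation of Hodge structure. It uses three
classical facts about such variations, the Bochner identity and Stokes'
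formula. Mixed Hodge modules, Hodge-de Rham degeneration, cyclic covers and
$L^2$-Dolbeault resolutions are not needed. Injectivity and Kawamata-Viehweg
vanishing for the lowest Hodge piece of a pure Hodge module follow.
\end{abstract}

\maketitle

\section{Introduction}
On a smooth projective variety, the vanishing theorems of Kodaira and
Kawamata-Viehweg are consequences of the injectivity theorems of Koll\'ar and
Esnault-Viehweg \cite[\S5]{EV}. L. Wu showed that this remains true with
coefficients in a variation of Hodge structure. His main result is the
following dual form of injectivity.

\begin{theorem}[{\cite[Theorems 1.3 and 6.1]{Wu17}}]\label{main}
Let $D=\sum D_j$ be a reduced simple normal crossings divisor on a smooth
complex projective variety $X$. Let $\VV$ be a polarizable variation of Hodge
structure on $X\setminus D$ with quasi-unipotent local monodromy, $\tilde\vv$
its Deligne canonical extension, and $\lambda_j\in[0,1)$ the largest eigenvalue
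of the residue along $D_j$. Let $L$ be a line bundle such that
\begin{equation}\label{hyp}
L^N\simeq\oo_X(D'),\qquad D'=\sum\alpha_jD_j,\qquad
0\le\frac{\alpha_j}{N}<1-\lambda_j .
\end{equation}
Then for every effective divisor $E$ with $\Supp E\subset\Supp D'$, the map
\[
H^i\big(X,{\rm Gr}^{\rm first}_F{\rm DR}_{(X,D)}(\tilde\vv)\otimes L^{-1}(-E)\big)
\longrightarrow
H^i\big(X,{\rm Gr}^{\rm first}_F{\rm DR}_{(X,D)}(\tilde\vv)\otimes L^{-1}\big)
\]
is onto in every degree $i$.
\end{theorem}

The inequality in \eqref{hyp} is the explicit form of Wu's hypothesis
$\alpha_j\ll N$; compare \cite[Remark 6.6]{Wu17}. The theorem has two
consequences for the lowest non-zero piece $S(M)$ of the Hodge filtration of a
Hodge module.

\begin{theorem}[{\cite[Theorem 1.4]{Wu17}}]\label{injectivity}
Let $M$ be a polarizable pure Hodge module whose strict support is a complex
projective variety $X$, possibly singular. Let $E$ be an effective Cartier
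divisor and $L$ a line bundle on $X$. Suppose that $L$ is nef and big, or that
$L$ is semi-ample and $H^0(X,L^m(-E))\neq0$ for some $m>0$. Then
\[H^i(X,S(M)\otimes L)\longrightarrow H^i(X,S(M)\otimes L(E))\]
is injective in every degree $i$.
\end{theorem}

\begin{corol}[{\cite{Suh}, \cite[Theorem 1.2]{Wu17}}]\label{kv}
For such $M$ and any nef and big line bundle $L$, one has
$H^i(X,S(M)\otimes L)=0$ when $i>0$.
\end{corol}

Wu proves Theorem \ref{main} by the method of Esnault-Viehweg. He builds a
mixed Hodge module from a cyclic cover, compares its filtered de Rham complex
with a logarithmic one, and obtains $E_1$-degeneration from Saito's direct
image theorem \cite{Sai90}. The extension to real coefficients in \cite{Wu18}
also rests on Saito's theory. J. Shentu and C. Zhao later proved Theorem
\ref{injectivity} and Corollary \ref{kv} analytically \cite{SZ1}; see also
\cite{SZ2,SZ3}. They identify $S(M)$ with a sheaf of $L^2$ forms, using the
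several-variable norm estimates of Cattani-Kaplan-Schmid, construct an
$L^2$-Dolbeault resolution, and apply Enoki's method \cite{Eno}. As far as we
know, that method does not give Theorem \ref{main}, where $L$ need not be nef.

The proof in this paper is also analytic, but it works with ordinary Dolbeault
cohomology on $X$ and never solves a $\dbar$-equation with estimates. After
Serre duality, the problem is to show that a smooth form $u$ is $\dbar$-exact
if $u=\dbar v$ for some $v$ with poles along $E$. Let $w$ be the harmonic part
of $u$ on $X\setminus D$. The argument is the computation
\[\|w\|^2=(u,w)=(\dbar v,w)=(v,\dbar^*w)=0 .\]
What needs proof is that the poles of $v$ leave no boundary term. Our
observation is that this can be read off from the monodromy. On the smallest
step of the Hodge filtration the Hodge metric is the restriction of a flat
form, so it is an explicit combination of powers $|z_j|^{-2\beta_j}$ and
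logarithms. Along $E$ the exponents $\beta_j$ are not integers, and therefore
there is no residue.

The other ingredients are known. The use of Nakano semipositivity for $S(M)$
follows \cite{SZ1}. The Bochner argument of Lemma \ref{bochner} is the one used
in \cite{Eno,Tak,DPS}; see also \cite{XWu}. Analytic continuation of complex
powers is a classical device \cite{Ati}, and the role of non-integral exponents
is modelled on \cite[Lemma 2.10]{EV}. Hodge modules appear only in the
deduction of Theorem \ref{injectivity}, where we quote Saito's formula for
$S(M)$ in terms of a variation of Hodge structure.

Section 2 describes the Hodge metric near $D$, and Section 3 contains the
analytic lemmas. Theorem \ref{main} is proved in Section 4, and its two
consequences in Section 5.

\section{The Deligne extension and the Hodge metric}\label{metric}
Until the end of Section 4 we keep the notation and hypotheses of Theorem
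\ref{main}. Put $n=\dim X$ and $U=X\setminus D$, and fix a polarization of
$\VV=(\vv,F^\bullet,\VV_{\mathbb Q})$. A \emph{chart} is a coordinate polydisc
$\{|z_1|,\dots,|z_n|<2\}$ in $X$ on which, after renumbering, the components of
$D$ are $D_j=\{z_j=0\}$ for $1\le j\le r$.

\subsection{Three classical facts}
Recall that $\tilde\vv$ is the extension of $\vv$ to a vector bundle with a
logarithmic connection whose residues have eigenvalues in $[0,1)$. We use the
following results.
\begin{itemize}
\item[(H1)] The $F^p\vv$ extend to subbundles $F^p\tilde\vv$ of $\tilde\vv$.
This comes from the nilpotent orbit theorem \cite[Theorem 4.12]{Sch}; see also
\cite[\S2]{Kol}.
\item[(H2)] For a polarized variation on a punctured disc with quasi-unipotent
monodromy, a holomorphic section of the canonical extension has Hodge norm
$O(\lvert\log|z|\rvert^k)$ as $z\to0$, for some $k$. This is a weak form of
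\cite[Theorem 6.6]{Sch}.
\item[(H3)] The smallest non-zero step of the Hodge filtration of a polarized
variation is Nakano semipositive for the Hodge metric. This is Griffiths'
curvature formula \cite[Lemma 7.18]{Sch}.
\end{itemize}

Let $a$ be the largest integer with $F^a\vv=\vv$, and set
$Q=\tilde\vv/F^{a+1}\tilde\vv$. It is a vector bundle by (H1). The $p$-th
graded piece of the logarithmic de Rham complex has the term
$\Omega^k_X(\log D)\otimes{\rm Gr}_F^{p-k}\tilde\vv$ in degree $k-n$. The first
non-zero piece is thus the one with $p=a$, and
\begin{equation}\label{first}
{\rm Gr}^{\rm first}_F{\rm DR}_{(X,D)}(\tilde\vv)=Q[n].
\end{equation}
The dual bundle $\tilde\vv^*$ is the extension of $\vv^*$ with eigenvalues in
$(-1,0]$. Its subbundle $Q^*$ extends the smallest non-zero step of the Hodge
filtration of $\VV^*$.

\subsection{The metric near the boundary}
Give $L|_U$ the flat metric for which the section $1$ of $L^N\simeq\oo_X(D')$
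has norm one. On a chart, $L$ has a holomorphic frame of norm
$\prod|z_j|^{-\alpha_j/N}$. Set
\[\ee=Q^*\otimes L,\]
and let $h$ be the product on $\ee|_U$ of the Hodge metric and this flat
metric.

\begin{prop}\label{h}
The metric $h$ has the following properties.
\begin{enumerate}
\item It is Nakano semipositive on $U$.
\item There is a smooth metric $h_0$ on $\ee$ over $X$ such that $h\ge h_0$.
\item If $e,e'$ are smooth sections of $\ee$ on a chart, then $h(e,e')$ is a
finite sum of functions
\begin{equation}\label{shape}
\varphi\cdot\prod_{j=1}^r|z_j|^{-2\beta_j}\big(\log|z_j|^2\big)^{k_j},
\qquad \frac{\alpha_j}{N}\le\beta_j<1,\quad k_j\in\mathbb Z_{\ge0},
\end{equation}
with $\varphi$ smooth on the whole chart. In particular, $h(e,e')$ is locally
integrable.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (1) is (H3), because the metric on $L|_U$ is flat.

For (2), since $X$ is compact, it suffices to show that a holomorphic section
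$\xi$ of $\ee^*=Q\otimes L^{-1}$ on a chart has bounded dual norm on the unit
polydisc. By (1), $\ee^*$ is Griffiths seminegative, so $\log|\xi|$ is
plurisubharmonic off $D$. Restrict it to a punctured disc $0<|z_j|\le1$ in $U$,
the other coordinates being fixed. The metric on $Q$ is the quotient of the
Hodge metric on $\tilde\vv$, and the frame of $L^{-1}$ has bounded norm. So by
(H2), for each $\varepsilon>0$, the function $\log|\xi|+\varepsilon\log|z_j|$
tends to $-\infty$ at the puncture. Apply the maximum principle and let
$\varepsilon\to0$. This bounds $|\xi|$ on the disc by its maximum on the circle
$|z_j|=1$. Doing so for $j=1,\dots,r$ in turn bounds $|\xi|$ by its maximum on
the set $|z_1|=\dots=|z_r|=1$, $|z_{r+1}|,\dots,|z_n|\le1$, which is a compact
subset of $U$.

For (3), note that $Q^*|_U$ has a single Hodge type. Its Hodge metric is
therefore the restriction of a flat non-degenerate Hermitian form $P$ on
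$\vv^*$. Write the monodromy operators on the multivalued flat sections of
$\vv^*$ over the chart as $T_j=\exp(2\pi\sqrt{-1}R_j)$, where $R_j$ has
eigenvalues in $[0,1)$. The $R_j$ are unique and commute, and $\tilde\vv^*$ has
a frame consisting of sections
\[\tilde x=\exp\Big(-\sum R_j\log z_j\Big)x,\qquad x\text{ flat}.\]
The residue of $\tilde\vv^*$ is $-R_j$, so the eigenvalues of $R_j$ lie in
$[0,\lambda_j]$. As $T_j$ preserves $P$, the $P$-adjoint $R_j^\dagger$
satisfies $\exp(2\pi\sqrt{-1}R_j^\dagger)=(T_j^\dagger)^{-1}=T_j$. By
uniqueness $R_j^\dagger=R_j$, and hence
\[P(\tilde x,\tilde y)=P\Big(\exp\Big(-\sum R_j\log|z_j|^2\Big)x,\,y\Big).\]
By the Jordan decomposition, this is a linear combination of products
$\prod|z_j|^{-2\gamma_j}(\log|z_j|^2)^{k_j}$ with $0\le\gamma_j\le\lambda_j$.
Now expand $e$ and $e'$ in the resulting frame of $\tilde\vv^*\otimes L$. We
obtain \eqref{shape} with $\beta_j=\gamma_j+\alpha_j/N$, which is less than $1$
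by \eqref{hyp}.
\end{proof}

\section{Harmonic forms and Stokes' formula}

\subsection{The Poincar\'e metric}
Fix a K\"ahler form $\kappa_0$ on $X$. Let $s_j$ be the section of
$\oo_X(D_j)$ defining $D_j$, and choose smooth metrics with $|s_j|<1$. For
$C\gg0$, the usual Poincar\'e type form
\[\kappa=C\kappa_0-\sqrt{-1}\sum_j\partial\dbar\log\big(-\log|s_j|^2\big)\]
is a complete K\"ahler metric of finite volume on $U$, and $\kappa\ge\kappa_0$
(see \cite[\S3]{Zuc}). Norms and formal adjoints on $U$ are taken with respect
to $\kappa$ and $h$.

\begin{lemma}\label{ltwo}\leavevmode
\begin{enumerate}
\item A smooth $\ee$-valued $(n,q)$-form on $X$ is $L^2$ on $U$.
\item A holomorphic $\ee$-valued $p$-form on $U$ which is $L^2$ extends
holomorphically to $X$.
\item A smooth $\ee^*$-valued form on $X$ is $L^2$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point of $U$, diagonalize $\kappa$ with respect to $\kappa_0$, with
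eigenvalues $c_j\ge1$. Passing from $\kappa_0$ to $\kappa$ multiplies the
density $|\cdot|^2dV$ by $\prod_{j\in J}c_j^{-1}\le1$ on
$dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$, and by
$\prod_{j\notin J}c_j\ge1$ on $dz_J$. So (1) follows from Proposition
\ref{h}(3). By Proposition \ref{h}(2), the form in (2) is $L^2$ for the smooth
metrics $\kappa_0$ and $h_0$, and square integrable holomorphic functions
extend across $D$. The form in (3) is bounded because $\kappa\ge\kappa_0$ and
$h\ge h_0$, and $U$ has finite volume.
\end{proof}

\subsection{The Bochner identity}
Let $\partial_h+\dbar$ be the Chern connection of $h$. For $\ee$-valued forms
write $\{\theta\otimes e,\theta'\otimes e'\}=h(e,e')\,\theta\wedge\bar\theta'$.
Let $*$ be the $\CC$-linear Hodge star operator, so that
\[
(u,w)=\int_U\{u,*w\},\qquad
\dbar^*=-*\partial_h*,\qquad \partial_h^*=-*\dbar*.
\]

\begin{lemma}\label{bochner}
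Let $w$ be a smooth $\ee$-valued $(n,q)$-form on $U$ which is $L^2$ and
satisfies $\dbar w=0$ and $\dbar^*w=0$. Then the $(n-q,0)$-form $\sigma=*w$
satisfies $\partial_h\sigma=0$ and $\dbar\sigma=0$, and it extends
holomorphically to $X$.
\end{lemma}

\begin{proof}
The equation $\partial_h\sigma=0$ restates $\dbar^*w=0$. For a smooth compactly
supported $(n,q)$-form $\phi$ with values in a Nakano semipositive bundle, the
Bochner-Kodaira-Nakano identity \cite[VII, \S1 and \S7]{Dem} gives
\[\|\partial_h^*\phi\|^2\le\|\dbar\phi\|^2+\|\dbar^*\phi\|^2 .\]
Since $\kappa$ is complete, there are real functions
$\chi_\nu\in C_c^\infty(U)$ with $|d\chi_\nu|\le1/\nu$, which equal $1$ on any
given compact set once $\nu$ is large. Taking $\phi=\chi_\nu w$ gives
$\|\dbar(\chi_\nu\sigma)\|^2\le2\|w\|^2/\nu^2$. Hence $\dbar\sigma=0$, and
Lemma \ref{ltwo}(2) applies.
\end{proof}

\subsection{Stokes' formula with poles}
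Write $E=\sum m_jD_j$. The hypothesis on the support of $E$ is used only in the
next lemma.

\begin{lemma}\label{stokes}
Let $\eta$ be a smooth $(n,n-1)$-form on $U$ such that $d\eta$ is integrable.
Suppose that on every chart the coefficients of
$z_1^{m_1}\cdots z_r^{m_r}\eta$ are finite sums of functions \eqref{shape}.
Then $\int_Ud\eta=0$.
\end{lemma}

\begin{proof}
Put $\rho=\prod|s_j|^2$ and
\[
I(t)=\int_U\rho^t\,d\eta,\qquad
J(t)=\int_U\rho^t\,\dbar\log\rho\wedge\eta .
\]
The function $I$ is continuous for $\re t\ge0$ and holomorphic for $\re t>0$.
For $\re t\gg0$, the integral $J(t)$ converges and $\rho^t\eta$ extends to a
$C^1$ form on $X$. Since $\partial\rho\wedge\eta=0$ by type, Stokes' formula
gives
\begin{equation}\label{IJ}
I(t)=-tJ(t),\qquad \re t\gg0 .
\end{equation}
We claim that, for some $\varepsilon>0$, $J$ continues holomorphically to the
half-plane $\re t>-\varepsilon$ minus a finite set not containing $0$. Granting
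this, \eqref{IJ} holds for small $t>0$ by the identity theorem, and letting
$t\to0$ gives $I(0)=0$.

On a chart, $\rho=e^\psi|z_1\cdots z_r|^2$ with $\psi$ smooth, so
$\bar z_1\cdots\bar z_r\,\dbar\log\rho$ is smooth. Also
$|z|^{2\mu}(\log|z|^2)^k=\partial_\mu^k|z|^{2\mu}$. By a partition of unity,
$J(t)$ is therefore a finite sum of terms
$(\partial_{\mu_1}^{k_1}\cdots\partial_{\mu_r}^{k_r}G)
(t,t-\beta_1,\dots,t-\beta_r)$, where
\[
G(t,\mu_1,\dots,\mu_r)=\int_{\CC^n}e^{t\psi}\varphi
\prod_{j=1}^r\frac{|z_j|^{2\mu_j}}{z_j^{m_j}\bar z_j}\;dV,
\]
$\varphi$ is smooth with compact support in a chart, and $dV$ is Lebesgue
measure. Now
\[
\partial_{z_j}^{m_j+1}\Big(|z_j|^{2\mu}\frac{z_j}{\bar z_j}\Big)
=b_j(\mu)\,\frac{|z_j|^{2\mu}}{z_j^{m_j}\bar z_j},
\qquad b_j(\mu)=\prod_{l=-1}^{m_j-1}(\mu-l).
\]
Integrating by parts when all $\re\mu_j\gg0$, we find
\[
G=\frac{\pm1}{\prod_j b_j(\mu_j)}\int_{\CC^n}
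\partial_{z_1}^{m_1+1}\cdots\partial_{z_r}^{m_r+1}\big(e^{t\psi}\varphi\big)
\prod_{j=1}^r|z_j|^{2\mu_j}\frac{z_j}{\bar z_j}\;dV .
\]
The last integral is holomorphic for $t\in\CC$ and $\re\mu_j>-1$. So $G$ and
its derivatives continue holomorphically to this region, away from the
hyperplanes $\mu_j=0,1,\dots,m_j-1$.

Substitute $\mu_j=t-\beta_j$. As $\beta_j<1$, we have $\re\mu_j>-1$ on a
half-plane $\re t>-\varepsilon$. If $m_j=0$, there is no hyperplane to avoid.
If $m_j>0$, then $\beta_j\ge\alpha_j/N>0$, so the excluded values
$t=\beta_j,\dots,\beta_j+m_j-1$ are positive. This proves the claim.
\end{proof}

\section{The normal crossings case}
By \eqref{first} and Serre duality on $X$, Theorem \ref{main} is equivalent to
the following statement.

\begin{theorem}\label{snc}
Under the hypotheses of Theorem \ref{main}, the map
\[
H^q(X,\omega_X\otimes Q^*\otimes L)\longrightarrow
H^q(X,\omega_X\otimes Q^*\otimes L(E))
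\]
is injective in every degree $q$.
\end{theorem}

\begin{proof}
This is clear for $q=0$, so let $q\ge1$. Represent a class in the kernel by a
smooth $\dbar$-closed $\ee$-valued $(n,q)$-form $u$ on $X$. Then $u=\dbar v$ on
$U$, where $v$ is a smooth $\ee(E)$-valued $(n,q-1)$-form on $X$.

\smallskip\noindent
\emph{Step} 1. By Lemma \ref{ltwo}(1), $u$ is $L^2$. Project it onto the
closure of the space of forms $\dbar\phi$, with $\phi$ smooth and compactly
supported in $U$. This gives
\[u=w+\lim_{\nu\to\infty}\dbar\phi_\nu\quad\text{in }L^2,\]
with $w$ orthogonal to that space. Then $\dbar w=0$ and $\dbar^*w=0$ on $U$ in
the sense of distributions, so $w$ is smooth on $U$ by elliptic regularity. By
Lemma \ref{bochner}, $\sigma=*w$ is holomorphic on $X$ and
$\partial_h\sigma=0$.

\smallskip\noindent
\emph{Step} 2. Consider the $(n,n-1)$-form $\eta=\{v,\sigma\}$. We have
$\partial_hv=0$ by type, and $(\partial_h+\dbar)\sigma=0$. Hence
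$d\eta=\{u,\sigma\}$, which is integrable by the Cauchy-Schwarz inequality. On
a chart, both $z_1^{m_1}\cdots z_r^{m_r}v$ and $\sigma$ are smooth $\ee$-valued
forms. So Proposition \ref{h}(3) shows that Lemma \ref{stokes} applies to
$\eta$, and
\[\|w\|^2=(u,w)=\int_U\{u,\sigma\}=\int_Ud\eta=0 .\]

\smallskip\noindent
\emph{Step} 3. We now know that $u=\lim\dbar\phi_\nu$. Let $\xi$ be any smooth
$\dbar$-closed $\ee^*$-valued $(0,n-q)$-form on $X$. It is $L^2$ by Lemma
\ref{ltwo}(3), and so
\[\int_Xu\wedge\xi=\lim_{\nu\to\infty}\int_U\dbar\phi_\nu\wedge\xi=0 .\]
By Serre duality, the class of $u$ in $H^q(X,\omega_X\otimes\ee)$ is zero.
\end{proof}

\begin{remark}
Projectivity was used only to choose $\kappa_0$. Theorems \ref{main} and
\ref{snc} therefore hold on every compact K\"ahler manifold.
\end{remark}

\section{The general case}
Let $X$ and $M$ be as in Theorem \ref{injectivity}; varieties are reduced and
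irreducible. We first recall Saito's description of $S(M)$. Let $B$ be an
effective Cartier divisor, large enough that $X\setminus B$ is smooth and $M$
restricts to a polarizable variation of Hodge structure on it. Let $\VV$ be the
\emph{dual} of this variation. Choose a projective resolution
$f:Y\longrightarrow X$ which is an isomorphism over $X\setminus B$, and such
that $D=(f^*B)_{\rm red}$ has simple normal crossings. The local monodromy of
$\VV$ along $D$ is quasi-unipotent. If $Q$ is the bundle on $Y$ attached to
$\VV$ in Section \ref{metric}, then
\begin{equation}\label{SM}
S(M)\simeq f_*\kk,\qquad \kk=\omega_Y\otimes Q^* .
\end{equation}
See \cite[\S3.b]{Sai90} and \cite{Sai91}, or the summary in
\cite[\S2.1]{SZ1}. We need nothing else about $M$. In particular, Saito's
vanishing of the higher direct images of $\kk$ will be deduced from Theorem
\ref{snc}. The reductions below are standard; compare \cite[\S5]{EV} and
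\cite[\S7]{Wu17}.

\begin{proof}[Proof of Theorem \ref{injectivity}]
We may enlarge $E$, because the map for a larger divisor factors through the
map for $E$. In the semi-ample case, enlarge it so that $L^m\simeq\oo_X(E)$. In
the nef and big case, enlarge it so that $L^m(-E)$ is ample for some $m>0$,
using Kodaira's lemma \cite[Proposition 2.2.6]{Laz}. In both cases
\begin{equation}\label{good}
L^N(-E)\ \text{is semi-ample for all}\ N\gg0 .
\end{equation}
Choose $B$ and $f$ as above, with $\Supp E\subset\Supp B$.

\smallskip\noindent
\emph{Step} 1. We show that for \emph{every} pair $(L,E)$ satisfying
\eqref{good} and $\Supp E\subset\Supp B$, the map
\begin{equation}\label{upstairs}
H^i(Y,\kk\otimes f^*L)\longrightarrow H^i\big(Y,\kk\otimes f^*(L(E))\big)
\end{equation}
is injective. Write $f^*E=\sum m_jD_j$. Take $N\ge2$ so large that $L^N(-E)$ is
semi-ample and $m_j/N<1-\lambda_j$ for all $j$. By Bertini's theorem, there is
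a $k\ge1$ with
\[(f^*L)^{kN}\simeq\oo_Y(H+kf^*E),\]
where $H$ is smooth or empty and $D+H$ is a reduced simple normal crossings
divisor. Adding $H$ to the boundary changes neither $\tilde\vv$ nor $Q$, and
the residue along $H$ is zero. Thus \eqref{hyp} holds for $f^*L$ on $(Y,D+H)$,
and Theorem \ref{snc} shows that \eqref{upstairs} is injective.

\smallskip\noindent
\emph{Step} 2. Fix $i>0$. The sheaf $R^if_*\kk$ is supported on $B$, so it is
annihilated by the ideal of $bB$ for some $b>0$. Choose an ample line bundle
$A$ such that $R^if_*\kk\otimes A$ is globally generated, and such that the
sheaves $R^pf_*\kk\otimes A$ and $R^pf_*\kk\otimes A(bB)$ have no higher
cohomology for any $p$. The pair $(A,bB)$ satisfies \eqref{good}. By the Leray
spectral sequence, the injection \eqref{upstairs} for this pair is the map
\[H^0(X,R^if_*\kk\otimes A)\longrightarrow H^0(X,R^if_*\kk\otimes A(bB)),\]
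which is zero by the choice of $b$. Its source therefore vanishes, and
$R^if_*\kk=0$.

Together with \eqref{SM}, this gives $Rf_*\kk\simeq S(M)$. By the projection
formula, the map in the theorem is the injection \eqref{upstairs} for $(L,E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kv}]
Apply Theorem \ref{injectivity} with $E$ a large multiple of an effective ample
divisor. For $i>0$, the target of the injection is zero by Serre vanishing.
\end{proof}

\end{document}
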